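\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\ko}{\mathbf k}
\newcommand{\ve}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pt}[2]{\langle #1,#2\rangle}
\newcommand{\onto}{\twoheadrightarrow}

\begin{document}

\title[AR-quiver of type A, the Coxeter cycle and Dorey's rule]
{Auslander-Reiten quiver of type A, \\ the Coxeter cycle and Dorey's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oh described the Auslander-Reiten (AR) quivers of type $A_n$ combinatorially.
He deduced results on minimal pairs of roots, and on Dorey's rule for the quiver
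Hecke algebra $R_{A_n}$ and the quantum affine algebras $U_q'(A_n^{(t)})$
$(t=1,2)$. We give a short proof of these results. It rests on one formula,
which reads the root at each vertex of the AR-quiver from the cycle of the
Coxeter element. The proof treats both parities of $n$ together, and it shows
that a single convex order makes all pairs minimal.
\end{abstract}

\maketitle

\section*{Introduction}

Let $Q$ be an orientation of the Dynkin diagram of type $A_n$. By Gabriel's
theorem \cite{Gab}, the vertices of its AR-quiver $\Gamma_Q$ are the positive
roots $[a,b]=\alpha_a+\dots+\alpha_b$. Each root $\beta$ therefore lies in some
row $i_\beta$ of $\Gamma_Q$, and the paths of $\Gamma_Q$ define a partial order
$\prec_Q$ on the roots. A \emph{pair of $\gamma$} is a pair $(\alpha,\beta)$ of
positive roots with $\alpha+\beta=\gamma$ and $\alpha\prec_Q\beta$.

Hernandez and Leclerc \cite{HL} used the position of $\beta$ in $\Gamma_Q$ to
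select a fundamental $U_q'(A_n^{(1)})$-module $V_Q(\beta)$. Folding gives a
fundamental $U_q'(A_n^{(2)})$-module $W_Q(\beta)$. The root $\beta$ also labels
a simple module $S_Q(\beta)$ over the quiver Hecke algebra \cite{BKM,Mc}, and
the duality functor of Kang, Kashiwara and Kim \cite{KKK} sends $S_Q(\beta)$ to
$V_Q(\beta)$.

Oh \cite{Oh} showed that the addition of roots is reflected in all three
families of modules. We collect his main results in one statement. The
terminology is recalled in Sections \ref{sec:AR} and \ref{sec:SW}.

\begin{main}
Let $Q$ be any Dynkin quiver of type $A_n$.
\begin{enumerate}
\item[(a)] The roots with a given first (resp.\ second) component form a
maximal $N$-sectional (resp.\ $S$-sectional) path of $\Gamma_Q$.
\item[(b)] Every pair $(\alpha,\beta)$ of $\gamma$ satisfies
$i_\alpha+i_\beta\in\{i_\gamma,\ i_\gamma+n+1\}$. There is a convex total order
refining $\prec_Q$ for which every pair of every root is minimal.
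\item[(c)] For every pair $(\alpha,\beta)$ of $\gamma$ there are surjections
$$S_Q(\beta)\circ S_Q(\alpha)\onto S_Q(\gamma),\qquad
V_Q(\beta)\otimes V_Q(\alpha)\onto V_Q(\gamma),$$
and both products have composition length $2$.
\item[(d)] Every non-simple positive root $\gamma$ has a minimal pair
$(\alpha,\beta)$ with a surjection
$W_Q(\beta)\otimes W_Q(\alpha)\onto W_Q(\gamma)$.
\end{enumerate}
\end{main}

In \cite{Oh}, part (a) is Theorem 1.11 with Corollary 1.12, part (b) is Theorems
3.2 and 3.4, part (c) is Corollaries 3.5 and 3.7, and part (d) is Theorem 5.2.
Our (b) is slightly stronger, since the order in \cite{Oh} depends on the pair.

The proof in \cite{Oh} first locates the simple roots, according to four kinds
of vertices of $Q$, and then propagates labels through the meshes of
$\Gamma_Q$. Its longest part is (d). This requires eight local orientations for
roots of height two, two lemmas on rays in $\Gamma_Q$, and a further division
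into cases according to $i_\gamma$. It is written out for odd $n$.

We use instead that the Coxeter element $\tau$ of $Q$ is an $(n+1)$-cycle. In
diagonal coordinates $x,y$ on $\Gamma_Q$, the root at a vertex is
$$\ve_{\tau^{-y}(1)}-\ve_{\tau^{-x}(1)}.$$
This gives (a). A pair of $\gamma$ is then determined by one integer, and both
of its members are monotone in that integer. This gives (b), and (c) follows as
in \cite{Oh}. Finally, a pair cuts the cycle into three arcs, and duality of
modules permutes the arcs cyclically. So for (d) it suffices to choose a pair
with an arc of length one.

No result first proved in \cite{Oh} is used. The facts about modules that we
need are stated in Section \ref{sec:SW}, and they are inputs to \cite{Oh} as
well.

Several ingredients have a history. Statement (a) is described in \cite{Oh} as
known to experts, and Oh and Suh \cite{OS} extended the sharing of components to
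arbitrary reduced words. Our cycle is the boundary of Reading's polygon
\cite{Re}. Barnard, Gunawan, Meehan and Schiffler \cite{BGMS} model $\Gamma_Q$
by the chords of this polygon, in the spirit of \cite{CCS}. The formula above is
a coordinate form of their model, which we prove directly. The relation between
fusion and triangles of roots, with its cyclic symmetry, goes back to Dorey
\cite{Do} and Chari--Pressley \cite{CP}. Duality is applied case by case in
\cite[\S 5]{Oh} to obtain instances of our Lemma \ref{lem:fuse}; see also the
comparison of twisted and untwisted morphisms in \cite[\S 2]{KKKO3}. More
general twisted morphisms were later obtained from duality functors
\cite{KKKO4}, and pairs of roots in all simply-laced types are studied in
\cite{OhADE}. The contribution of this paper is the short derivation of (b) and
(d) from the cycle.

The paper is arranged as follows. Section \ref{sec:AR} proves the formula and
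(a). Section \ref{sec:SW} states the background on modules. Section
\ref{sec:pairs} proves (b) and (c). Section \ref{sec:simple} recovers two
further applications announced in the introduction of \cite{Oh}; it is not
needed for the Main Theorem. Section \ref{sec:twisted} proves (d).

\section{Combinatorics of AR-quivers of type $A$}\label{sec:AR}

\subsection{The AR-quiver}
Put $h=n+1$. The Weyl group is the symmetric group on $\{1,\dots,h\}$, with
$s_i=(i\ \ i+1)$. The set $\Phi^+$ of positive roots consists of the vectors
$$[a,b]=\ve_a-\ve_{b+1}\qquad(1\le a\le b\le n).$$
We call $a$ and $b$ the \emph{first} and \emph{second component} of $[a,b]$, and
write $\alpha_a=[a]=[a,a]$.

Let $\tau$ be the product of $s_1,\dots,s_n$ in which $s_i$ stands to the left
of $s_j$ whenever $i\to j$ in $Q$. Let $\gamma_i$ be the sum of the $\alpha_j$
such that $Q$ has a path, possibly trivial, from $j$ to $i$. Choose integers
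$\xi_i$ with $\xi_j=\xi_i-1$ whenever $i\to j$. They are unique up to a common
shift, and we take $\xi_1=-1$.

We use the standard description of $\Gamma_Q$ (\cite{Gab}, \cite[\S 2.2]{HL}).
Its vertices are the points $(i,\xi_i-2m)$, $m\ge0$, such that
$\gamma_i,\tau\gamma_i,\dots,\tau^m\gamma_i$ are all positive. Such a vertex is
labeled by $\tau^m\gamma_i$, and this labeling is a bijection onto $\Phi^+$. We
identify vertices with their labels. There is an arrow
$(i,p)\to(i\pm1,p+1)$ whenever both ends are vertices. A path is
\emph{$N$-sectional} if all its arrows decrease $i$, and \emph{$S$-sectional} if
they all increase $i$.

\subsection{Orders on $\Phi^+$}
We write $\alpha\prec_Q\beta$ if $\Gamma_Q$ has a nontrivial path from $\beta$ to
$\alpha$. A total order $<$ on $\Phi^+$ is \emph{convex} if $\alpha+\beta$ lies
between $\alpha$ and $\beta$ whenever it is a root. A pair $(\alpha,\beta)$ of
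$\gamma$ is \emph{minimal} for $<$ if no decomposition $\gamma=\alpha'+\beta'$
satisfies
$$\alpha<\alpha'<\gamma<\beta'<\beta.$$
The total orders refining $\prec_Q$ are the orders attached to the reduced
expressions of the longest element that are adapted to $Q$ \cite{Be}.

\subsection{The Coxeter cycle}
Divide $\{2,\dots,n\}$ into the two sets
$$D=\{k\mid k-1\to k\}=\{d_1<\dots<d_s\},\qquad
U=\{k\mid k-1\leftarrow k\}=\{u_1<\dots<u_t\}.$$
The following lemma is classical.

\begin{lemma}\label{lem:cycle}
The permutation $\tau$ is the cycle $(1,d_1,\dots,d_s,h,u_t,\dots,u_1)$.
\end{lemma}

\begin{proof}
This is clear for $n=1$. For $n\ge2$, let $\tau'$ be the cycle on
$\{1,\dots,n\}$ attached to $Q$ with the vertex $n$ removed. If $n\in D$, then
$\tau=\tau's_n$, which inserts $h$ just after $n$. If $n\in U$, then
$\tau=s_n\tau'$, which inserts $h$ just before $n$. The claim follows by
induction.
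\end{proof}

Thus the cycle is the union of two increasing \emph{chains} from $1$ to $h$, one
through $D$ and one through $U$. In particular,
\begin{equation}\label{eq:arcs}
\{1,\dots,k\}\text{ and }\{k+1,\dots,h\}\text{ are complementary arcs of the
cycle.}
\end{equation}

For $z\in\Z$ put $c(z)=\tau^{-z}(1)$. Then $c$ induces a bijection from $\Z/h\Z$
to $\{1,\dots,h\}$. We write a vertex $(i,p)$ as $\pt xy$, where
$$x=\frac{p-i}2,\qquad y=\frac{p+i}2 .$$
These are integers with $x<y<x+h$. An $N$-sectional arrow adds $1$ to $x$ and
fixes $y$. An $S$-sectional arrow adds $1$ to $y$ and fixes $x$.

\begin{proposition}\label{prop:formula}
The root at the vertex $\pt xy$ of $\Gamma_Q$ is $\ve_{c(y)}-\ve_{c(x)}$.
\end{proposition}

\begin{proof}
Replacing $p$ by $p-2$ lowers $x$ and $y$ by $1$, so it applies $\tau$ to both
sides. Hence we may assume $p=\xi_i$. By definition $\gamma_i=\ve_a-\ve_b$,
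where
$$a=\max\{k\in U\cup\{1\}\mid k\le i\},\qquad
b=\min\{k\in D\cup\{h\}\mid k>i\}.$$
Suppose that $\{2,\dots,i\}$ contains $u$ elements of $U$ and $d$ elements of
$D$. Lemma \ref{lem:cycle} gives $a=\tau^{-u}(1)$ and $b=\tau^{d+1}(1)$. Since
$i=1+u+d$ and $\xi_i=-1+u-d$, we have $y=u$ and $x=-d-1$.
\end{proof}

\begin{example}
For $Q=(1\to2\leftarrow3\to4\to5)$ we have $\tau=(1,2,4,5,6,3)$. The quiver
$\Gamma_Q$ is the following array, with arrows pointing rightward and upward.
$$\begin{array}{rc|ccccc}
 & x & -5&-4&-3&-2&-1\\
y & c(y)\backslash c(x) & 3&6&5&4&2\\ \hline
1&3& &[3,5]&[3,4]&[3]& \\
0&1&[1,2]&[1,5]&[1,4]&[1,3]&[1]\\
-1&2&[2]&[2,5]&[2,4]&[2,3]& \\
-2&4& &[4,5]&[4]& & \\
-3&5& &[5]& & &
\end{array}$$
\end{example}

\begin{theorem}\label{thm:sectional}
Two roots have the same first (resp.\ second) component if and only if they have
the same coordinate $y$ (resp.\ $x$). The roots with a given first (resp.\
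second) component form a maximal $N$-sectional (resp.\ $S$-sectional) path.
\end{theorem}

\begin{proof}
In row $i$, the coordinate $y$ takes consecutive values ending at
$(\xi_i+i)/2$. These end values differ by at most $1$ in adjacent rows. So the
values of $y$ on $\Gamma_Q$ form an interval of integers. On this interval
$c(y)\ne h$, because $\ve_{c(y)}-\ve_{c(x)}$ is positive. The interval therefore
has fewer than $h$ elements, and $c$ is injective on it. Thus $y$ and the first
component $c(y)$ determine each other.

The $h-a$ roots with first component $a$ now lie at points $\pt xy$ with $y$
fixed, $y-h<x<y$ and $c(x)>a$. There are exactly $h-a$ such integers $x$, and
they are consecutive by \eqref{eq:arcs}. So these roots form an $N$-sectional
path. It is maximal, since it contains every vertex with this value of $y$.

For second components, exchange the roles of $x$ and $y$, and use $c(x)\ne1$.
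\end{proof}

\section{Modules and the Schur-Weyl duality functor}\label{sec:SW}

From now on $n\ge2$, since $A_1$ has no pairs. We follow the conventions of
\cite{AK,KKK}, as does \cite{Oh}. The base field $\ko$ is an algebraic closure
of $\mathbb C(q)$. Modules are finite dimensional, and grading shifts are
ignored.

\subsection{Quantum affine algebras}
For $a\in\ko^\times$, the spectral shift $M\mapsto M_a$ is a tensor
autoequivalence of the category of integrable modules, and
$(M_a)_b\simeq M_{ab}$. In particular, our normalization of $\xi$ loses no
generality. The fundamental modules $V(\varpi_i)_a$ are simple. Every module $M$
has a right dual ${}^*M$, with evaluation $M\otimes{}^*M\to\ko$. Adjunction gives
\begin{equation}\label{eq:adj}
\Hom(A\otimes B,C)\simeq\Hom(B,{}^*\!A\otimes C)
\simeq\Hom(B\otimes{}^*C,{}^*\!A).
\end{equation}

In type $A_n^{(1)}$, for the root $\beta$ at the vertex $(i,p)$, put
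$V_Q(\beta)=V(\varpi_i)_{(-q)^p}$.

In type $A_n^{(2)}$ the fundamental modules are indexed by $1\le i\le r$, where
$r=\lfloor h/2\rfloor$. (Here $A_3^{(2)}$ means $D_3^{(2)}$ with the middle node
numbered $2$.) Put $\eta=(-1)^n$, and for $p\in\Z$ define
$$W(i,p)=\begin{cases}V(\varpi_i)_{(-q)^p}&\text{if }1\le i\le r,\\
V(\varpi_{h-i})_{\eta(-q)^p}&\text{if }r<i\le n.\end{cases}$$
For the root $\beta$ at $(i,p)$, put $W_Q(\beta)=W(i,p)$. This is the module
$\mathsf V_Q(\beta)$ of \cite{Oh}.

\begin{theorem}[{\cite[\S 1.3]{AK} for (a); \cite[Theorems 3.5, 3.9]{OhDen} for
(b), (c)}]\label{thm:input}
The following hold in type $A_n^{(2)}$.
\begin{enumerate}
\item[(a)] We have ${}^*(V(\varpi_i)_a)\simeq V(\varpi_i)_{a\eta(-q)^h}$. If
$h=2r$, then $V(\varpi_r)_a\simeq V(\varpi_r)_{-a}$.
\item[(b)] If $i+j\le r$, there is a surjection
$V(\varpi_i)_{(-q)^{-j}}\otimes V(\varpi_j)_{(-q)^i}\onto V(\varpi_{i+j})$.
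\item[(c)] If $h=2r+1$, there is a surjection
$V(\varpi_r)_{(-q)^{-1}}\otimes V(\varpi_1)_{(-q)^r}\onto V(\varpi_r)$.
\end{enumerate}
\end{theorem}

\subsection{Quiver Hecke algebras}
Let $R$ be the quiver Hecke algebra of type $A_n$, and let $\circ$ be the
convolution product. The simple cuspidal modules $S_Q(\beta)$ are the same for
all reduced expressions adapted to $Q$. We order products as in
\cite[\S 4.3]{KKK}.

\begin{theorem}[{\cite[Theorem 3.1]{Mc}, \cite[Theorem 4.7]{BKM}}]
\label{thm:KLR}
Let $\beta_1<\dots<\beta_N$ be a total order on $\Phi^+$ refining $\prec_Q$.
\begin{enumerate}
\item[(a)] Every simple $R$-module is a quotient of a product
$S_Q(\beta_1)^{\circ m_1}\circ\dots\circ S_Q(\beta_N)^{\circ m_N}$.
\item[(b)] If $(\alpha,\beta)$ is a minimal pair of $\gamma$, then
$S_Q(\beta)\circ S_Q(\alpha)$ has length $2$ and surjects onto $S_Q(\gamma)$.
\end{enumerate}
\end{theorem}

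\begin{theorem}[\cite{KKK}]\label{thm:F}
There is an exact functor $\mathcal F$ from graded $R$-modules to
$U_q'(A_n^{(1)})$-modules that takes $\circ$ to $\otimes$, simple modules to
simple modules, and $S_Q(\beta)$ to $V_Q(\beta)$.
\end{theorem}

In particular, $\mathcal F$ preserves composition length.

\section{Minimal pairs and Dorey's rule}\label{sec:pairs}

Fix a positive root $\gamma=\ve_a-\ve_b=\pt xy$. Its decompositions into two
positive roots are
$$\gamma=(\ve_a-\ve_k)+(\ve_k-\ve_b)\qquad(a<k<b).$$
To each $k$ attach the integer $z$ with $x<z<x+h$ and $c(z)=k$. Note that
$z\ne y$.

\begin{proposition}\label{prop:pairs}
The two summands form a pair $(\alpha(z),\beta(z))$ of $\gamma$, where
\begin{equation}\label{eq:pairs}
(\alpha(z),\beta(z))=\begin{cases}
(\pt zy,\ \pt xz)&\text{if }z<y,\\
(\pt xz,\ \pt{z-h}y)&\text{if }z>y.
\end{cases}
\end{equation}
Moreover $\alpha(z)\prec_Q\gamma\prec_Q\beta(z)$.
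\end{proposition}

\begin{proof}
By Theorem \ref{thm:sectional}, we have $\ve_k-\ve_b=\pt x{z'}$ and
$\ve_a-\ve_k=\pt{z''}y$ for some $z',z''$. By Proposition \ref{prop:formula},
both $z'$ and $z''$ are congruent to $z$ modulo $h$. The bounds $x<z'<x+h$ give
$z'=z$. The bounds $y-h<z''<y$ give $z''=z$ if $z<y$, and $z''=z-h<x$ if $z>y$.
The two maximal sectional paths through $\gamma$ supply paths from $\beta(z)$ to
$\gamma$ and from $\gamma$ to $\alpha(z)$.
\end{proof}

Put $(i,j)=(z-x,\ y-z)$ if $z<y$, and $(i,j)=(z-y,\ x+h-z)$ if $z>y$. In both
cases,
\begin{equation}\label{eq:three}
a,k,b\text{ cut the cycle into arcs of lengths } i,\ j,\ h-i-j.
\end{equation}
Let $p=x+y$. In the original coordinates on $\Gamma_Q$, formula
\eqref{eq:pairs} reads
\begin{equation}\label{eq:dorey}
\begin{array}{c|ccc}
 &\beta(z)&\alpha(z)&\gamma\\ \hline
z<y&(i,\ p-j)&(j,\ p+i)&(i+j,\ p)\\
z>y&(h-i,\ p-j)&(h-j,\ p+i)&(h-i-j,\ p).
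\end{array}
\end{equation}
This proves the assertion on rows in part (b) of the Main Theorem. The two lines
of the table are the two cases of Dorey's rule for $A_n^{(1)}$ \cite{CP}.

Now order $\Phi^+$ by decreasing lexicographic order of $(y,x)$:
\begin{equation}\label{eq:order}
\pt xy<\pt{x'}{y'}\iff y>y',\ \text{ or }\ y=y'\text{ and }x>x'.
\end{equation}
This is the order $<^U_Q$ of \cite[Remark 1.3]{Oh}.

\begin{theorem}\label{thm:minimal}
The order \eqref{eq:order} is convex and refines $\prec_Q$. Every pair of every
positive root is minimal for it.
\end{theorem}

\begin{proof}
Each arrow increases one coordinate and fixes the other, so the order refines
$\prec_Q$. It is then convex by Proposition \ref{prop:pairs}.

Fix $\gamma=\pt xy$ and let $z$ increase. The sorting key of $\alpha(z)$ is
$(y,z)$ while $z<y$, and $(z,x)$ afterwards. The key of $\beta(z)$ is $(z,x)$
while $z<y$, and $(y,z-h)$ afterwards. Both keys increase strictly in the
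lexicographic order. Hence $\alpha(z)<\alpha(z')$ if and only if
$\beta(z)<\beta(z')$. This rules out
$\alpha(z)<\alpha(z')<\gamma<\beta(z')<\beta(z)$.
\end{proof}

\begin{corollary}\label{cor:dorey}
For every pair $(\alpha,\beta)$ of $\gamma$, the modules
$S_Q(\beta)\circ S_Q(\alpha)$ and $V_Q(\beta)\otimes V_Q(\alpha)$ have length
$2$. They surject onto $S_Q(\gamma)$ and $V_Q(\gamma)$, respectively.
\end{corollary}

\begin{proof}
Combine Theorems \ref{thm:minimal} and \ref{thm:KLR}(b), and apply $\mathcal F$.
\end{proof}

\section{Simple modules and the quiver of the duality functor}\label{sec:simple}

In this section we recover Theorems 4.9 and 4.14 of \cite{Oh}. We need two more
known facts in type $A_n^{(1)}$. First, the denominators of the normalized
$R$-matrices are \cite{DO}
$$d_{i,i'}(X)=\prod_{m=1}^{\min(i,i',h-i,h-i')}\big(X-(-q)^{|i-i'|+2m}\big).$$
Second, a product $\bigotimes_k V(\varpi_{i_k})_{a_k}$ is simple if
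$d_{i_k,i_l}(a_l/a_k)\ne0$ for all $k\ne l$ \cite{AK,Kas}.

For vertices $(i,p)=\pt xy$ and $(i',p')=\pt{x'}{y'}$, we have
$p'-p\equiv i-i'\pmod 2$. So $d_{i,i'}$ vanishes at $(-q)^{p'-p}$ exactly when
$|i-i'|<p'-p\le\min(i+i',\,2h-i-i')$, that is, when
\begin{equation}\label{eq:cross}
x<x'\le y<y'\le x+h.
\end{equation}
The zero is then simple. The quiver $Q^J$ used in \cite{KKK} to construct
$\mathcal F$ has the simple roots as vertices, and it has one arrow for each
such zero.

\begin{theorem}
The underlying graph of $Q^J$ is the Dynkin diagram of type $A_n$.
\end{theorem}

\begin{proof}
Two vertices can satisfy \eqref{eq:cross} in at most one order. By
\eqref{eq:pairs}, it holds for $\beta(z),\alpha(z)$ in this order. So exactly
one arrow joins $\alpha_k$ and $\alpha_{k+1}$.

Let $l>k+1$. Then $k,k+1,l,l+1$ are distinct. An arrow between $\alpha_k$ and
$\alpha_l$ would make all inequalities in \eqref{eq:cross} strict, so
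$\{k,k+1\}$ and $\{l,l+1\}$ would alternate around the cycle. This contradicts
\eqref{eq:arcs}.
\end{proof}

\begin{theorem}
List the maximal $N$-sectional paths by decreasing $y$, or the maximal
$S$-sectional paths by decreasing $x$. For either list, every simple $R$-module
is a quotient of a product $M_1\circ\dots\circ M_n$ of simple modules, where
$M_k$ is a product of modules $S_Q(\beta)$ with $\beta$ on the $k$th path. The
factors of $M_k$ may be taken in any order.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:KLR}(a) to the order \eqref{eq:order}, or to the order
obtained by exchanging the roles of $x$ and $y$. Group the factors by paths.
Condition \eqref{eq:cross} fails when $x=x'$ or $y=y'$. So each
$\mathcal F(M_k)$ is simple, and hence so is $M_k$. The order of its factors is
immaterial, because the ungraded Grothendieck ring of $R$ is commutative.
\end{proof}

\section{The category $\mathscr C_Q^{(2)}$ over $U_q'(A_n^{(2)})$}
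\label{sec:twisted}

By Theorem \ref{thm:input}(a), the two expressions defining $W(i,p)$ agree when
$i=h/2$. Together with the formula for duals, this gives, for all $i$ and $p$,
\begin{equation}\label{eq:sym}
W(h-i,p)\simeq W(i,p)_\eta,\qquad {}^*W(i,p)\simeq W(h-i,p+h).
\end{equation}
Let $i,j,l$ be positive integers with sum $h$. We say that $(i,j,l)$
\emph{fuses} if
$$\Hom\big(W(i,p-j)\otimes W(j,p+i),\ W(i+j,p)\big)\ne0 .$$
By spectral shift, this condition does not depend on $p\in\Z$.

\begin{lemma}\label{lem:fuse}
If one of $i,j,l$ equals $1$, then $(i,j,l)$ fuses.
\end{lemma}

\begin{proof}
By \eqref{eq:adj} and \eqref{eq:sym}, the space above is isomorphic to
$$\Hom\big(W(j,p'-l)\otimes W(l,p'+j),\ W(j+l,p')\big),\qquad p'=p+h-j.$$
So fusing is invariant under cyclic permutation of the triple, and we may assume
$j=1$. If $i<r$, then $(i,1,l)$ fuses by Theorem \ref{thm:input}(b). If $l<r$,
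then $(1,l,i)$ fuses for the same reason. Otherwise $h=i+1+l\ge2r+1$, which
forces $h=2r+1$, $i=l=r$ and $\eta=1$. This case is Theorem \ref{thm:input}(c).
\end{proof}

\begin{theorem}\label{thm:twisted}
Every non-simple positive root $\gamma$ has a minimal pair $(\alpha,\beta)$ with
a surjection $W_Q(\beta)\otimes W_Q(\alpha)\onto W_Q(\gamma)$.
\end{theorem}

\begin{proof}
Write $\gamma=\ve_a-\ve_b$ with $b\ge a+2$. We choose $k$ with $a<k<b$ such that
two of $a,k,b$ are neighbors on the cycle. Take the chain of Lemma
\ref{lem:cycle} that contains $a+1$. If it contains $a$, let $k=a+1$. If it
contains $b$, let $k$ be the predecessor of $b$ on it. If it contains neither,
then $a$ and $b$ lie on the other chain. Let $k$ be the successor of $a$ there,
unless that successor is $b$, in which case any $k$ will do.

Let $(\alpha,\beta)$ be the pair given by $k$. It is minimal by Theorem
\ref{thm:minimal}. One of the arcs in \eqref{eq:three} has length $1$, so
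$(i,j,h-i-j)$ fuses by Lemma \ref{lem:fuse}. In the first line of
\eqref{eq:dorey}, this says that there is a nonzero homomorphism
$W_Q(\beta)\otimes W_Q(\alpha)\to W_Q(\gamma)$. In the second line we obtain one
after a spectral shift by $\eta$, using \eqref{eq:sym}. The homomorphism is
surjective because $W_Q(\gamma)$ is simple.
\end{proof}

This completes the proof of the Main Theorem.

Let $\mathscr C_Q^{(1)}$ and $\mathscr C_Q^{(2)}$ be the categories generated by
the $V_Q(\beta)$ and the $W_Q(\beta)$, respectively, under tensor products,
subquotients and extensions. Corollary \ref{cor:dorey} and Theorem
\ref{thm:twisted} give the following by induction on the height.

\begin{corollary}
Each $V_Q(\gamma)$ (resp.\ $W_Q(\gamma)$) is a quotient of a tensor product of
$\operatorname{ht}\gamma$ modules $V_Q(\alpha_k)$ (resp.\ $W_Q(\alpha_k)$).
Hence the modules attached to the simple roots generate $\mathscr C_Q^{(1)}$
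(resp.\ $\mathscr C_Q^{(2)}$).
\end{corollary}

\begin{thebibliography}{99}

\bibitem{AK} T. Akasaka and M. Kashiwara, \emph{Finite-dimensional
representations of quantum affine algebras}, Publ. RIMS \textbf{33} (1997),
839--867.

\bibitem{BGMS} E. Barnard, E. Gunawan, E. Meehan and R. Schiffler,
\emph{Cambrian combinatorics on quiver representations (type $A$)},
arXiv:1912.02840.

\bibitem{Be} R. B\'edard, \emph{On commutation classes of reduced words in Weyl
groups}, European J. Combin. \textbf{20} (1999), 483--505.

\bibitem{BKM} J. Brundan, A. Kleshchev and P. J. McNamara, \emph{Homological
properties of finite-type Khovanov-Lauda-Rouquier algebras}, Duke Math. J.
\textbf{163} (2014), 1353--1404.

\bibitem{CCS} P. Caldero, F. Chapoton and R. Schiffler, \emph{Quivers with
relations arising from clusters ($A_n$ case)}, Trans. Amer. Math. Soc.
\textbf{358} (2006), 1347--1364.

\bibitem{CP} V. Chari and A. Pressley, \emph{Yangians, integrable quantum
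systems and Dorey's rule}, Comm. Math. Phys. \textbf{181} (1996), 265--302.

\bibitem{DO} E. Date and M. Okado, \emph{Calculation of excitation spectra of
the spin model related with the vector representation of the quantized affine
algebra of type $A_n^{(1)}$}, Internat. J. Modern Phys. A \textbf{9} (1994),
399--417.

\bibitem{Do} P. Dorey, \emph{Root systems and purely elastic $S$-matrices},
Nuclear Phys. B \textbf{358} (1991), 654--676.

\bibitem{Gab} P. Gabriel, \emph{Auslander-Reiten sequences and
representation-finite algebras}, Lecture Notes in Math. \textbf{831}, Springer,
1980, 1--71.

\bibitem{HL} D. Hernandez and B. Leclerc, \emph{Quantum Grothendieck rings and
derived Hall algebras}, J. Reine Angew. Math. \textbf{701} (2015), 77--126.

\bibitem{KKK} S.-J. Kang, M. Kashiwara and M. Kim, \emph{Symmetric quiver Hecke
algebras and $R$-matrices of quantum affine algebras II}, Duke Math. J.
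\textbf{164} (2015), 1549--1602.

\bibitem{KKKO3} S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh, \emph{Symmetric
quiver Hecke algebras and $R$-matrices of quantum affine algebras III},
arXiv:1406.0591.

\bibitem{KKKO4} S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh, \emph{Symmetric
quiver Hecke algebras and $R$-matrices of quantum affine algebras IV},
arXiv:1502.07415.

\bibitem{Kas} M. Kashiwara, \emph{On level-zero representations of quantized
affine algebras}, Duke Math. J. \textbf{112} (2002), 117--175.

\bibitem{Mc} P. J. McNamara, \emph{Finite dimensional representations of
Khovanov-Lauda-Rouquier algebras I: finite type}, J. Reine Angew. Math.
\textbf{707} (2015), 103--124.

\bibitem{OhDen} S.-j. Oh, \emph{The denominators of normalized $R$-matrices of
types $A_{2n-1}^{(2)}$, $A_{2n}^{(2)}$, $B_n^{(1)}$ and $D_{n+1}^{(2)}$}, Publ.
RIMS \textbf{51} (2015), 709--744; arXiv:1404.6715.

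\bibitem{Oh} S.-j. Oh, \emph{Auslander-Reiten quiver of type A and generalized
quantum affine Schur-Weyl duality}, Trans. Amer. Math. Soc. \textbf{369} (2017),
1895--1933; arXiv:1405.3336.

\bibitem{OhADE} S.-j. Oh, \emph{Auslander-Reiten quiver and representation
theories related to KLR-type Schur-Weyl duality}, arXiv:1509.04949.

\bibitem{OS} S.-j. Oh and U. R. Suh, \emph{Combinatorial Auslander-Reiten
quivers and reduced expressions}, arXiv:1509.04820.

\bibitem{Re} N. Reading, \emph{Cambrian lattices}, Adv. Math. \textbf{205}
(2006), 313--353.

\end{thebibliography}

\end{document}
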